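# GCM spheres with arbitrarily large radiation, and at arbitrary radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klainerman and Szeftel construct general covariant modulated (GCM) spheres under two hypotheses: the weighted deviation of the spacetime from Schwarzschild is small, and the radius is large. We show that either hypothesis can be dropped. The main result is that far enough out there is a unique eight-parameter family of GCM spheres, however large the gravitational radiation is. The proof rests on a monotonicity property of the nonlinear GCM equation at null infinity.

## 1. Introduction

### Known results

A GCM sphere is a spacelike sphere with a null frame in which the outgoing expansion is $2/r$, while the ingoing expansion and the mass aspect function have only $\ell\le1$ modes. These spheres were introduced in [KS0] in polarized symmetry. The main theorem of [KS1] (Theorem 6.1 there) constructs them without symmetry, for small parameters $\Lambda,\underline\Lambda\in\mathbb R^3$, assuming that

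1. all weighted deviations from Schwarzschild are bounded by a sufficiently small $\epsilon$;
2. the radius is sufficiently large.

Canonical $\ell=1$ modes and intrinsic GCM spheres were obtained in [KS2], GCM hypersurfaces in [Sh], and charged and mass-centered versions in [FGW]. The vacuum constructions are used in the proofs of Kerr stability [KS3, Sz] and in the study of null infinity [KSW]. All these constructions keep both hypotheses, and I know of none that removes either.

Two related families of surfaces satisfy different equations. They are the rigid spheres of [GJK], constructed near Minkowski space, and Moreschi's nice sections of null infinity [DM].

### What is new

* **Theorem 1 removes hypothesis 1.** The deviation from Schwarzschild, the failure of the initial sphere to be GCM, and the parameters may all be arbitrarily large.
* **Theorem 2 removes hypothesis 2.** At bounded radius it also gives spheres on which all three quantities take exactly their Schwarzschild values, with no exception for $\ell\le1$.

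Both theorems hold for the fixed modes of [KS1] and for the canonical modes of [KS2].

Theorem 1 cannot be reduced to small data by scaling, because the Bondi news $N$ is scale invariant. As the radius tends to infinity, the GCM system tends to a nonlinear fourth-order equation on $\mathbb S^2$. The main observation is that the quadratic form of its linearization is a perfect square, $\frac12\int|2\hat\nabla^2\psi-\psi N|^2$. The limit operator is therefore monotone. A rigidity argument deals with the null space of this form.

There are some limitations. We use four more derivatives of the background than [KS1]. The constants in Theorem 1 are not effective. For large data, uniqueness is proved for a new choice of parameters; for the parameters of [KS1] we prove existence, in a Bondi-type gauge.

## 2. Setting and results

Let $\gamma$ be the round metric on the unit sphere $\mathbb S^2\subset\mathbb R^3$, with position vector $y$. Unless another metric is indicated, $\nabla,d,\operatorname{div},\Delta$, contractions and norms refer to $\gamma$ and act in $y$ only. We write $\|\cdot\|_j$ for the $H^j(\mathbb S^2)$ norm. Fix an integer $k\ge6$, and normalize so that $\sup|w|\le\|w\|_k$.

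### The background

As in [KS1], we consider a smooth vacuum metric with an outgoing geodesic foliation. On $\mathcal R_L=\{|u|,|s|\le L\}\times\mathbb S^2$,

$$\mathbf g=-2\varsigma\,du\,ds+\varsigma^2\underline\Omega\,du^2+g_{ab}(dy^a-\varsigma B^adu)(dy^b-\varsigma B^bdu),\qquad\partial_s\varsigma=0 .$$

The null pair $e_4=\partial_s$, $e_3=2\varsigma^{-1}\partial_u+\underline\Omega\,\partial_s+2B$ satisfies $\mathbf g(e_3,e_4)=-2$. For $X,Y$ tangent to the spheres, set

$$\chi(X,Y)=\mathbf g(\mathbf D_Xe_4,Y),\quad\underline\chi(X,Y)=\mathbf g(\mathbf D_Xe_3,Y),\quad\zeta(X)=\tfrac12\mathbf g(\mathbf D_Xe_4,e_3),$$

$$\eta(X)=\tfrac12\mathbf g(\mathbf D_3e_4,X),\quad\underline\xi(X)=\tfrac12\mathbf g(\mathbf D_3e_3,X),\quad\underline\omega=\tfrac14\mathbf g(\mathbf D_3e_3,e_4).$$

One has $\mathbf D_4e_4=0$ and $\mathbf D_4e_3=-2\zeta$. The $g$-traces of $\chi,\underline\chi$ are $\kappa,\underline\kappa$, and their $g$-tracefree parts are $\hat\chi,\hat{\underline\chi}$. On a sphere of area radius $r$ and Gauss curvature $K$, the mass aspect function is

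$$\mu=K+\tfrac14\kappa\underline\kappa-\operatorname{div}_g\zeta ,$$

and the Hawking mass is $\frac r{8\pi}\int\mu\,dA_g$. By the Gauss equation, these agree with the definitions in [KS1].

Let $r(u,s)$ be the area radius, $\Sigma_0=\{u=s=0\}$, and $R=r(0,0)$.

**Hypothesis $H(A,\epsilon)$**, for $A\ge1$ and $0<\epsilon\le A$. We have $R\ge A^{-1}$ and $\varsigma\ge A^{-1}$. For some constant $m\in[0,A]$, with $\Upsilon=1-2m/r$, the quantities

$$\begin{gathered}\varsigma-1,\quad\underline\Omega+\Upsilon,\quad e_3r+\Upsilon,\quad R(e_4r-1),\quad R^2B,\quad R^{-1}(g-r^2\gamma),\\ R^2\big(\kappa-\tfrac2r\big),\quad R^2\big(\underline\kappa+\tfrac{2\Upsilon}r\big),\quad\hat\chi,\quad R\zeta,\quad R^{-1}\hat{\underline\chi},\quad\eta,\quad\underline\xi,\quad R\big(\underline\omega-\tfrac m{r^2}\big)\end{gathered}\tag{1}$$

and their derivatives of order at most $k+3$ in $\partial_u,R\partial_s,\nabla$ have $\gamma$-norm at most $\epsilon$ on $\mathcal R_L$.

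These are the metric and connection bounds in assumptions A1–A3 of [KS1], written in $\gamma$-norms. Here $\epsilon$ need not be small.

*Example.* Suppose that $\varsigma=1$ and that, for an affine parameter $\bar s$,

$$g=\bar s^2\gamma+\bar s\,\Xi(u,y)+O(1),\quad\operatorname{tr}\Xi=0,\quad B=O(\bar s^{-2}),\quad\underline\Omega=-1+O(\bar s^{-1}).$$

This is the usual Newman–Unti expansion. Suppose that $\Xi$ is bounded, and that all these bounds are uniform in $u$ and stable under $\partial_u,\bar s\partial_{\bar s},\nabla$. Then $H(A,A)$ holds with a single $A$, for every $L$, around every sufficiently distant sphere. The news $\partial_u\Xi$ may have any size.

### GCM spheres

For $w=(U,S)$ in the ball $\mathcal B_L=\{\|w\|_k<L\}$, let $\Sigma_w$ be the image of $\Psi(y)=(U(y),S(y),y)$. We identify it with $\mathbb S^2$ through $\Psi$. In both theorems, every $\Sigma_w$ is spacelike with positive outgoing expansion. So $\Sigma=\Sigma_w$ has a unique null normal pair, with $e_4^\Sigma$ outgoing, for which

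$$\kappa^\Sigma=2/r^\Sigma .$$

A superscript $\Sigma$ refers to this pair.

Let $\mathcal Y=\operatorname{span}(1,y^1,y^2,y^3)$, and let $\Pi$ be the $L^2$ projection onto $\mathcal Y$. Let $\mathcal J=\operatorname{span}(1,J^1,J^2,J^3)$, where $J$ is chosen in one of two ways.

* *Fixed modes*, as in [KS1]: $J$ does not depend on $w$, and $\|J-y\|_k\le\sigma$.
* *Canonical modes*, as in [KS2]: $J:\Sigma\to\mathbb S^2$ is a conformal diffeomorphism with $\int_\Sigma J=0$. On an almost round sphere it is unique up to $O(3)$ [KS2]. We use the representative given by Lemma 4 and put $\sigma=0$.

The sphere $\Sigma$ is **GCM** if $\underline\kappa^\Sigma\in\mathcal J$ and $\mu^\Sigma\in\mathcal J$. The defect of the background, measured on $\Sigma_0$ only, is

$$\delta=R^2\|\kappa-2/R\|_{k-2}+R^2\operatorname{dist}_{H^{k-2}}(\underline\kappa,\mathcal J)+R^3\operatorname{dist}_{H^{k-4}}(\mu,\mathcal J).$$

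Let $(f,\underline f,\lambda)$ be the transition coefficients of [KS1] from the background frame to that of $\Sigma$; they are recalled in (6). The normalization used in [KS1] is

$$\mathcal K(w):=\Big(\int_\Sigma J\operatorname{div}^\Sigma f,\ \int_\Sigma J\operatorname{div}^\Sigma\underline f,\ w(y_0)\Big)=(\Lambda,\underline\Lambda,0),\tag{2}$$

where $y_0\in\mathbb S^2$ is fixed. With $m^\Sigma$ the Hawking mass, we measure the size of a deformation by

$$\mathsf d(w)=\|w\|_k+\|(f,\underline f)\|_{k-1}+R\|\lambda-1\|_{k-2}+|r^{\Sigma_w}-R|+|m^{\Sigma_w}-m^{\Sigma_0}|.$$

For large data we use different parameters. Define retarded and advanced times by

$$t=I[1],\qquad v=2s-I[\underline\Omega],\qquad\text{where}\quad I[F](u,y)=\int_0^u(\varsigma F)(u',0,y)\,du' .$$

Put $T=t\circ\Psi$ and $V=v\circ\Psi$. The **label** of $\Sigma_w$ is

$$q=\Big(\Pi\big[T-2R^3(\mu^{\Sigma_w}-\mu^{\Sigma_0})\big],\ \Pi[V-T]\Big)\in\mathcal Y^2\cong\mathbb R^8 .$$

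**Theorem 1 (large data).** *Let $A,Q\ge1$ be arbitrary. There are $L_0$ and $C$, depending only on $k,A,Q$, with the following property. For every $L\ge L_0$ there are $R_0,\sigma_0>0$ such that, if $\mathcal R_L$ satisfies $H(A,A)$, $R\ge R_0$ and $\sigma\le\sigma_0$, then:*

**(a)** *For each $|q|\le Q$ there is exactly one $w(q)\in\mathcal B_L$ for which $\Sigma_{w(q)}$ is a GCM sphere with label $q$.*

**(b)** *The map $q\mapsto w(q)$ is a smooth embedding, and*

$$\mathsf d(w(q))\le C(\delta+|q|),\qquad\|w(q)-w(q')\|_k\le C|q-q'|.$$

**(c)** *Suppose that $R(\varsigma-1)$ and $R(\underline\Omega+1)$ also obey the bounds imposed on (1), as in the Example, and that $Q\ge Q_0(k,A)$. Then for all $|\Lambda|,|\underline\Lambda|\le A$, one of these spheres satisfies (2).*

**Theorem 2 (arbitrary radius).** *For every $A\ge1$ there are $\epsilon_0,C>0$, depending only on $k,A$, with the following property. Suppose that $\mathcal R_L$ satisfies $H(A,\epsilon)$ and that $\epsilon,L,\sigma\le\epsilon_0$. Any radius $R\ge A^{-1}$ is allowed, including $R\le2m$.*

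**(a)** *If $C(\delta+|\Lambda|+|\underline\Lambda|)<L$, then exactly one $w\in\mathcal B_L$ gives a GCM sphere satisfying (2). It obeys $\mathsf d(w)\le C(\delta+|\Lambda|+|\underline\Lambda|)$.*

**(b)** *Suppose also that $R\le A$ and $m\ge A^{-1}$. Define $\delta_*$ like $\delta$, with $\mathcal J$ replaced by the constants. If $C\delta_*<L$, then exactly one $w\in\mathcal B_L$ satisfies $w(y_0)=0$ and*

$$\kappa^\Sigma=\frac2{r^\Sigma},\qquad\underline\kappa^\Sigma=-\frac2{r^\Sigma}\Big(1-\frac{2m^\Sigma}{r^\Sigma}\Big),\qquad\mu^\Sigma=\frac{2m^\Sigma}{(r^\Sigma)^3}.$$

*It obeys $\mathsf d(w)\le C\delta_*$.*

The lower bounds on $L$ ensure that the region is wide enough to contain the deformed sphere.

## 3. The geometry of graphs

This section applies under the hypotheses of either theorem. Define

$$c=R^{-1}(g-R^2\gamma),\quad\theta=R^2\big(\kappa-\tfrac2R\big),\quad\underline\theta=R^2\big(\underline\kappa+\tfrac2R\big),\quad z=R\zeta,\quad\varpi=R\underline\omega,$$

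$$\Theta=(\varsigma,\ \underline\Omega,\ R^2B,\ c,\ \theta,\ \underline\theta,\ R^{-1}\chi,\ R^{-1}\underline\chi,\ z,\ \eta,\ \underline\xi,\ \varpi).$$

By (1), $\partial_sr=1+O(\epsilon/R)$ and $\partial_ur=\frac\varsigma2(e_3r-\underline\Omega\,e_4r)=O(\epsilon)$. Hence

$$r=R+s+O(\epsilon)\quad\text{in }C^{k+3}(\mathcal R_L),\tag{3}$$

and $\Theta$ is bounded in $C^{k+3}(\mathcal R_L)$. The constants depend on $k$, $A$ and an upper bound for $L$, but not on $R$.

On $\Sigma_w$, background fields are evaluated at $\Psi(y)$. Put

$$\phi=\varsigma\,dU,\qquad\underline\phi=2\,dS-\varsigma\underline\Omega\,dU .$$

For $X\in T\mathbb S^2$ let $\bar X=X-\phi(X)B$. Then

$$\Psi_*X=\bar X+\tfrac12\phi(X)e_3+\tfrac12\underline\phi(X)e_4,\qquad g'(X,X)=g(\bar X,\bar X)-\phi(X)\underline\phi(X),\tag{4}$$

where $g'$ is the induced metric. Write $h=R^{-2}g'$.

Let $\sharp$ raise indices with $g'$. The vectors $\nu_4=e_4+\Psi_*\phi^\sharp$ and $\nu_3=e_3+\Psi_*\underline\phi^\sharp$ are normal to $\Sigma_w$, and

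$$\mathbf g(\nu_4,\nu_4)=-|\phi|_{g'}^2,\quad\mathbf g(\nu_3,\nu_3)=-|\underline\phi|_{g'}^2,\quad\mathbf g(\nu_3,\nu_4)=-2-\langle\phi,\underline\phi\rangle_{g'} .$$

The three $g'$-products are $O(R^{-2}|\nabla w|^2)$, hence small. So there is a null normal pair

$$e_4'=\nu_4+a_1\nu_3,\qquad e_3'=(1+a_2)\nu_3+a_3\nu_4,\tag{5}$$

where the $a_i$ are smooth functions of these three products and vanish at the origin. Define $c',\theta',\underline\theta',z'$ from $g'$ and this pair, using the same constant $R$. In particular $h=\gamma+c'/R$.

Comparing (4) with the frame transformation of [KS1, Lemma 3.1] gives

$$\underline f=\underline\phi,\qquad f+\tfrac14|f|_{g'}^2\,\underline f=\phi,\qquad\lambda=-\tfrac12\mathbf g(e_4^\Sigma,e_3).\tag{6}$$

Below, $\mathcal Q$ denotes any universal function of $(y,R^{-1},\Theta,\partial\Theta,\nabla w,\nabla^2w)$ that is smooth up to $R^{-1}=0$ and vanishes to second order at $(\nabla w,\nabla^2w)=0$.

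**Lemma 3.** *With $b=g(B,\cdot)$,*

$$\begin{aligned}c'&=c-R^{-1}(\phi\otimes b+b\otimes\phi)+R^{-1}\mathcal Q,\\ \theta'&=\theta+\operatorname{div}_h\phi+\langle\eta+R^{-1}z,\phi\rangle_h+R^{-1}\mathcal Q,\\ \underline\theta'&=\underline\theta+\operatorname{div}_h\underline\phi+\langle\underline\xi,\phi\rangle_h-2R^{-1}\langle z,\underline\phi\rangle_h+R^{-1}\mathcal Q,\\ z'&=z-(\varpi+z(B))\phi+\tfrac1{2R}\big(\chi\cdot_h\underline\phi-\underline\chi\cdot_h\phi\big)+R^{-1}\mathcal Q .\end{aligned}$$

*The first line involves neither $\partial\Theta$ nor $\nabla^2w$.*

This is a version, for graphs, of the transformation formulas of [KS1].

*Proof.* The first line is (4). Identify $X$ with $\Psi_*X$. By (4) and the definitions, with background indices raised by $g$,

$$\begin{aligned}\mathbf D_Xe_4&=\chi(\bar X)-\zeta(\bar X)e_4+\phi(X)(\eta+\underline\omega e_4),\\ \mathbf D_Xe_3&=\underline\chi(\bar X)+\zeta(\bar X)e_3+\phi(X)(\underline\xi-\underline\omega e_3)-\underline\phi(X)\zeta .\end{aligned}$$

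Let $X_1,X_2$ be $g'$-orthonormal. By (4), $\bar X_1,\bar X_2$ are $g$-orthonormal up to terms quadratic in $(\phi,\underline\phi)$. Up to quadratic terms, therefore,

$$\begin{aligned}\textstyle\sum_a\mathbf g(\mathbf D_{X_a}\nu_4,X_a)&=\kappa+\operatorname{div}_{g'}\phi+\langle\eta+\zeta,\phi\rangle_{g'},\\ \textstyle\sum_a\mathbf g(\mathbf D_{X_a}\nu_3,X_a)&=\underline\kappa+\operatorname{div}_{g'}\underline\phi+\langle\underline\xi,\phi\rangle_{g'}-2\langle\zeta,\underline\phi\rangle_{g'} .\end{aligned}$$

Since $\phi^\sharp$ is orthogonal to $\nu_3$,

$$\mathbf g(\mathbf D_X\nu_4,\nu_3)=\mathbf g(\mathbf D_Xe_4,e_3+\underline\phi^\sharp)-\mathbf g(\mathbf D_Xe_3,\phi^\sharp)-\langle\phi,\nabla^{g'}_X\underline\phi\rangle_{g'} .$$

Up to quadratic terms, this equals $2\zeta(\bar X)-2\underline\omega\phi(X)+\chi(X,\underline\phi^\sharp)-\underline\chi(X,\phi^\sharp)$. Passing to the pair (5) adds only quadratic terms.

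It remains to count powers of $R$. In orthonormal frames, $\phi$, $\underline\phi$ and every Ricci coefficient carry a factor $R^{-1}$, and $\nabla^{g'}(\phi,\underline\phi)$ carries $R^{-2}$. Each omitted term is a smooth multiple of $(\phi,\underline\phi)^2$ times a Ricci coefficient, or of $(\phi,\underline\phi)\nabla^{g'}(\phi,\underline\phi)$. Its orthonormal components are thus $R^{-3}\mathcal Q$. Rescaling gives the result. ∎

Rescaling $e_4'$ by a positive function $a$ leaves $\kappa'\underline\kappa'$ unchanged and adds $\Delta_{g'}\log a$ to $\mu'$. Taking $a=2/(r^\Sigma\kappa')$ gives the exact formulas

$$\begin{aligned}\mathcal H(w)&:=\tfrac12R^3\kappa^\Sigma\underline\kappa^\Sigma+2R=\underline\theta'-\theta'+\frac{\theta'\underline\theta'}{2R},\\ \mathcal M(w)&:=R^3\mu^\Sigma=R(K_h-1)+\tfrac12\mathcal H-\operatorname{div}_hz'-R\,\Delta_h\log\Big(1+\frac{\theta'}{2R}\Big).\end{aligned}\tag{7}$$

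Thus **$\Sigma_w$ is GCM if and only if $\mathcal H(w),\mathcal M(w)\in\mathcal J$.**

We use the standard composition estimate: for $j\ge2$ and smooth $G$, the map $p\mapsto G(\cdot,p(\cdot))$ and its first $i$ Fréchet derivatives are bounded on bounded subsets of $H^j$ by a multiple of $\|G\|_{C^{j+i}}$. It shows that the smooth maps

$$w\mapsto c'\in H^{k-1},\qquad w\mapsto(\theta',\underline\theta',z',\mathcal H)\in H^{k-2},\qquad w\mapsto\mathcal M\in H^{k-4}\tag{8}$$

are bounded in $C^2(\mathcal B_L)$, uniformly in $R$.

A subscript $0$ will denote the value on $\Sigma_0$. We have

$$r^\Sigma=R\Big(\frac{\operatorname{Area}(h)}{4\pi}\Big)^{1/2},\qquad m^\Sigma=\frac{r^\Sigma}{8\pi R}\int\mathcal M\,dA_h,\qquad\lambda=\frac R{r^\Sigma}\,\frac{1+R^{-2}\mathcal Q}{1+\theta'/2R}.$$

Since $\|\theta_0\|_{k-2}\le\delta$, these formulas, (6) and (8) give

$$\mathsf d(w)\lesssim\delta+\|w\|_k ,\tag{9}$$

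with a constant depending on $k$, $A$ and an upper bound for $\|w\|_k$. By (7), $\mathcal H_0$ and $\mathcal M_0$ differ from $\underline\theta_0$ and $R^3\mu_0$ by $O(\|\theta_0\|_{k-2})$. Hence, with constants depending only on $k,A$,

$$\operatorname{dist}_{H^{k-2}}(\mathcal H_0,\mathcal J)+\operatorname{dist}_{H^{k-4}}(\mathcal M_0,\mathcal J)\lesssim\delta\lesssim\epsilon .\tag{10}$$

The same estimates hold for $\delta_*$, with $\mathcal J$ replaced by the constants.

**Lemma 4.** *For $h$ near $\gamma$ in $H^{k-1}$, the canonical modes $J[h]\in H^k$ can be chosen to depend smoothly on $h$, with $J[\gamma]=y$.*

*Proof.* Write $J=(y+X)/|y+X|$, with $X\in H^k$ a tangent field orthogonal to the Killing fields. Let $\operatorname{tf}$ denote the tracefree part. We must solve

$$\operatorname{tf}_\gamma\operatorname{tf}_h(J^*\gamma)=0,\qquad\int J\,dA_h=0 .$$

At $(X,h)=(0,\gamma)$, the derivative in $X$ is $X\mapsto(\operatorname{tf}_\gamma\operatorname{Lie}_X\gamma,\int X)$. On $\mathbb S^2$ the conformal Killing operator is onto, and its kernel is spanned by the Killing fields and the $\nabla y^i$. The vectors $\int\nabla y^i$ form a basis of $\mathbb R^3$. So the derivative is an isomorphism, and the implicit function theorem applies. ∎

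Let $\Pi_J=(\Pi|_{\mathcal J})^{-1}\Pi$ be the projection onto $\mathcal J$ along $\ker\Pi$. As an operator $L^2\to H^k$, it depends smoothly on $J$ near $y$. The operator $1-\Pi_J$ has kernel $\mathcal J$ and takes values in $\ker\Pi$.

## 4. The limit equation

In §§4–6 we assume $H(A,A)$ with $R$ large. For background fields, $F\simeq G$ means that $F-G=O(R^{-1})$ in $C^k(\mathcal R_L)$. For functions of $w$, it means that the difference and its first Fréchet derivative are $O(R^{-1})$ on $\mathcal B_L$. The target norm is $H^{k-2}$, except that it is $H^{k-4}$ for $\mathcal M$ and the terms that make it up. The implied constants may depend on $k,A,L$.

Define

$$N=\operatorname{tf}_\gamma(R^{-1}\hat{\underline\chi})\big|_{s=0},\qquad\Xi=I[N],\qquad E=I\big[\tfrac12|N|^2\big],\qquad W=I[\varpi].$$

Since $\partial_ut=\varsigma\ge A^{-1}$, we may regard these as functions of $(t,y)$. Then

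$$\partial_t\Xi=N,\qquad\partial_tE=\tfrac12|N|^2,\qquad\Xi|_{t=0}=0,\qquad E|_{t=0}=0.\tag{11}$$

We write $\Xi(T)$ for the tensor $y\mapsto\Xi(T(y),y)$, and likewise for the other fields.

**Proposition 5.** *Let*

$$\mathcal P(T)=\Delta(\Delta+2)T-2\operatorname{div}\operatorname{div}\big(\Xi(T)\big)+E(T).$$

*Then*

$$\mathcal H-\mathcal H_0\simeq(\Delta+2)(V-T)-E(T),\qquad-2(\mathcal M-\mathcal M_0)\simeq\mathcal P(T).$$

*Moreover, $|\Xi|\le2A+1$ when $R$ is large in terms of $k,A,L$.*

*Proof.* **Step 1: the background.** Applying $[e_3,X]$ to $u$ and $s$, for $X$ tangent to the spheres, gives

$$d\varsigma=\varsigma(\eta-\zeta),\qquad d(\varsigma\underline\Omega)=-\varsigma\underline\xi .\tag{12}$$

Also $\partial_sg=2\chi$ and $\partial_ug+\operatorname{Lie}_{\varsigma B}g=\varsigma(\underline\chi-\underline\Omega\chi)$. We use the following standard vacuum structure equations [CK, GKS]. In this display all operations refer to $g$, and $\rho,\underline\beta$ are curvature components.

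$$\begin{aligned}e_3\kappa&=-\chi\cdot\underline\chi+2\underline\omega\kappa+2\operatorname{div}\eta+2|\eta|^2+2\rho,\\ e_3\underline\kappa&=-|\underline\chi|^2-2\underline\omega\,\underline\kappa+2\operatorname{div}\underline\xi+2\underline\xi\cdot(\eta-3\zeta),\\ \nabla_3\zeta&=-2d\underline\omega-\underline\chi\cdot(\zeta+\eta)+2\underline\omega(\zeta-\eta)+\chi\cdot\underline\xi-\underline\beta,\\ \underline\beta&=\operatorname{div}\underline\chi-d\underline\kappa-\underline\chi\cdot\zeta+\underline\kappa\zeta,\\ \rho&=-K-\tfrac14\kappa\underline\kappa+\tfrac12\hat\chi\cdot\hat{\underline\chi}.\end{aligned}\tag{13}$$

By (1) and (3),

$$R^{-2}g\simeq\gamma,\quad R^{-1}\chi\simeq\gamma,\quad R^{-1}\underline\chi\simeq-\gamma+N,\quad\zeta\simeq0,\quad\partial_s\underline\Omega\simeq0,\quad\partial_s\varpi\simeq0 .$$

The last two lines of (13) then give $R\underline\beta\simeq\operatorname{div}N$ and $R^2\rho\simeq0$.

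Put $\partial_3=2\varsigma^{-1}\partial_u+\underline\Omega\,\partial_s$. On $\theta,\underline\theta,z$ we have $\nabla_3\simeq\partial_3$. In the next display, the first row comes from the two equations for $g$. The rest of the left column comes from (1). The rest of the right column comes from (13), simplified with (12).

$$\begin{aligned}\partial_sc&\simeq2\gamma,&\partial_3c&\simeq-2\gamma+2N,\\ \partial_s\theta&\simeq-2,&\partial_3\theta&\simeq2+4\varpi+2\varsigma^{-1}\Delta\varsigma,\\ \partial_s\underline\theta&\simeq2,&\partial_3\underline\theta&\simeq-2-|N|^2+4\varpi-2\varsigma^{-1}\Delta(\varsigma\underline\Omega),\\ \partial_sz&\simeq0,&\partial_3z&\simeq\varsigma^{-1}\big[d(\varsigma-\varsigma\underline\Omega-2\varsigma\varpi)-\operatorname{div}(\varsigma N)\big].\end{aligned}$$

It follows that

$$\begin{aligned}c&\simeq c_0+(v-t)\gamma+\Xi,\\ \theta&\simeq\theta_0+\Delta t+t-v+2W,\\ \underline\theta&\simeq\underline\theta_0+\Delta v+v-t+2W-E,\\ z&\simeq z_0+d\big(\tfrac12(t+v)-W\big)-\tfrac12\operatorname{div}\Xi ,\end{aligned}\tag{14}$$

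where angular derivatives are taken at fixed $(u,s)$. Indeed, the two sides agree on $\Sigma_0$. Their $\partial_s$ and $\partial_3$ derivatives agree up to $O(R^{-1})$, because $\partial_3t=2$, $\partial_3v\simeq0$, and $\partial_3\nabla^jI[F]=2\varsigma^{-1}\nabla^j(\varsigma F|_{s=0})$. All errors involve at most three derivatives of the quantities (1), so they are controlled in $C^k$.

The first line of (14) gives $\Xi\simeq\operatorname{tf}_\gamma(c-c_0)$. By (1), $|\operatorname{tf}_\gamma c|\le A$. This proves the bound on $\Xi$.

**Step 2: graphs.** Lemma 3 gives

$$\begin{gathered}c'\simeq c,\qquad\theta'\simeq\theta+\operatorname{div}\phi+\eta\cdot\phi,\qquad\underline\theta'\simeq\underline\theta+\operatorname{div}\underline\phi+\underline\xi\cdot\phi,\\ z'\simeq z+\tfrac12(\phi+\underline\phi)-\varpi\phi-\tfrac12N\cdot\phi .\end{gathered}$$

The chain rule and (12) give

$$\begin{aligned}dT&=(dt)\circ\Psi+\phi,&\Delta T&\simeq(\Delta t)\circ\Psi+\operatorname{div}\phi+\eta\cdot\phi,\\ dV&\simeq(dv)\circ\Psi+\underline\phi,&\Delta V&\simeq(\Delta v)\circ\Psi+\operatorname{div}\underline\phi+\underline\xi\cdot\phi,\\ d(W(T))&\simeq(dW)\circ\Psi+\varpi\phi,&\operatorname{div}(\Xi(T))&=(\operatorname{div}\Xi)\circ\Psi+N\cdot\phi .\end{aligned}$$

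Combining these with (14), we obtain

$$\begin{aligned}c'&\simeq c_0+(V-T)\gamma+\Xi(T),\\ \theta'&\simeq\theta_0+\Delta T+T-V+2W(T),\\ \underline\theta'&\simeq\underline\theta_0+\Delta V+V-T+2W(T)-E(T),\\ z'&\simeq z_0+d\big(\tfrac12(T+V)-W(T)\big)-\tfrac12\operatorname{div}(\Xi(T)).\end{aligned}$$

**Step 3.** Since $\mathcal H\simeq\underline\theta'-\theta'$, the formula for $\mathcal H$ follows. Linearizing the Gauss curvature gives

$$R(K_h-1)\simeq\tfrac12\big(\operatorname{div}\operatorname{div}c'-\Delta\operatorname{tr}c'-\operatorname{tr}c'\big).$$

So the four terms of $\mathcal M$ in (7) contribute to $\mathcal M-\mathcal M_0$, in order,

$$\begin{aligned}&-\tfrac12(\Delta+2)(V-T)+\tfrac12\operatorname{div}\operatorname{div}(\Xi(T)),\\ &+\tfrac12(\Delta+2)(V-T)-\tfrac12E(T),\\ &-\tfrac12\Delta(T+V)+\Delta(W(T))+\tfrac12\operatorname{div}\operatorname{div}(\Xi(T)),\\ &-\tfrac12\Delta(\Delta T+T-V)-\Delta(W(T)).\end{aligned}$$

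Their sum is $-\frac12\mathcal P(T)$. ∎

## 5. Solving the limit equation

By (11), the derivative of $\mathcal P$ at $T$ is $\mathcal L_{N(T)}$, where

$$\mathcal L_N\psi=\Delta(\Delta+2)\psi-2\operatorname{div}\operatorname{div}(\psi N)+\tfrac12|N|^2\psi .$$

Let $\hat\nabla^2\psi=\nabla^2\psi-\frac12(\Delta\psi)\gamma$. On the unit sphere,

$$2\operatorname{div}\hat\nabla^2\psi=d(\Delta+2)\psi .\tag{15}$$

For symmetric tracefree $N$, integration by parts therefore gives

$$\int\psi\,\mathcal L_N\psi=\int\Big(2|\hat\nabla^2\psi|^2-2\psi N\cdot\hat\nabla^2\psi+\tfrac12|N|^2\psi^2\Big)=\frac12\int\big|2\hat\nabla^2\psi-\psi N\big|^2 .\tag{16}$$

**Lemma 6.** *For every symmetric tracefree $N\in H^{k-1}$, the operator $\mathcal L_N+\Pi:H^k\to H^{k-4}$ is an isomorphism. Its inverse is uniformly bounded for $N$ in a bounded subset of $H^k$.*

*Proof.* The operator is a compact perturbation of the isomorphism $\Delta(\Delta+2)+\Pi$. So it suffices to prove injectivity.

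Let $(\mathcal L_N+\Pi)\psi=0$. Since $k\ge6$, we have $\psi\in C^4$ and $N\in C^3$. Pairing with $\psi$ and using (16) gives

$$\Pi\psi=0,\qquad P:=2\hat\nabla^2\psi=\psi N .$$

By (15), the equation itself now reads

$$\operatorname{div}\operatorname{div}P=\tfrac12|N|^2\psi .$$

Consider $G=\psi^2+\psi\Delta\psi-|d\psi|^2$. Where $\psi\ne0$, this is the Gauss curvature of $\psi^{-2}\gamma$, a quantity familiar from the Robinson–Trautman equation. By (15),

$$dG=\psi\operatorname{div}P-P\cdot d\psi=\psi^2\operatorname{div}N,$$

$$\Delta G=\psi\operatorname{div}\operatorname{div}P-\tfrac12|P|^2=0 .$$

Thus $G$ is constant, and $\psi^2\operatorname{div}N=0$.

Suppose that $\psi\not\equiv0$. The identities

$$\nabla^2\psi=\tfrac12(\Delta\psi)\gamma+\tfrac12\psi N,\qquad d\Delta\psi=-2\,d\psi+N\cdot d\psi+\psi\operatorname{div}N$$

form a linear ODE system for $(\psi,d\psi,\Delta\psi)$ along any curve. So $\psi$ cannot vanish on an open set, and hence $\operatorname{div}N=0$ everywhere. The Bochner identity $\int(|\nabla N|^2+2|N|^2)=2\int|\operatorname{div}N|^2$ gives $N=0$. Then $\hat\nabla^2\psi=0$, so $\psi=\Pi\psi=0$. This is a contradiction.

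Finally, $\mathcal L_N$ depends continuously on $N\in H^{k-1}$, and bounded subsets of $H^k$ are relatively compact in $H^{k-1}$. This gives the uniform bound. ∎

For $w\in H^k$ with $\sup|U|<L$, and with no restriction on $S$, define

$$\mathcal G(w)=\Big(\mathcal P(T)+\Pi T,\ \ \Pi(V-T)+(1-\Pi)\big[(\Delta+2)(V-T)-E(T)\big]\Big).$$

It takes values in $\mathcal Z=H^{k-4}\times H^{k-2}$, and $\mathcal G(0)=0$. Adding $\Pi T$ to a monotone operator is in the spirit of Minty's parametrization [Mi], and explains our choice of label.

**Proposition 7.** *For each $\varrho>0$ there is $C_1=C_1(k,A,\varrho)$ with the following property. Let $L>C_1$, and let $R$ be large in terms of $k,A,L$. Then $\mathcal G$ is injective, and its image contains the ball $\{\|p\|_{\mathcal Z}\le\varrho\}$. On that ball, $\mathcal G^{-1}$ and its derivative are bounded by $C_1$.*

It is essential that $C_1$ does not depend on $L$.

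*Proof.* The change of variables $w\mapsto(T,V)$ is a diffeomorphism onto the convex set defined by $t(-L,y)<T(y)<t(L,y)$. The operator $\Pi+(1-\Pi)(\Delta+2)$ is an isomorphism $H^k\to H^{k-2}$. In the variables $(T,V-T)$, the derivative $D\mathcal G$ is triangular, so by Lemma 6 it is invertible everywhere.

*Injectivity.* It suffices to treat the first component. Suppose that $T_0$ and $T_1$ have the same image. Put $\psi=T_1-T_0$ and $N_\tau=N(T_0+\tau\psi)$. Then

$$\int_0^1(\mathcal L_{N_\tau}+\Pi)\psi\,d\tau=0 .$$

Pairing with $\psi$ and using (16) gives $\psi N_\tau=2\hat\nabla^2\psi$ for every $\tau$. So $N_\tau$ is independent of $\tau$ wherever $\psi\neq0$. Hence $\psi N_\tau$ and $\psi|N_\tau|^2$ are independent of $\tau$ everywhere, and so is the integrand. It therefore vanishes, and Lemma 6 gives $\psi=0$.

*A priori bound.* Let $\mathcal G(w)=p=(p_1,p_2)$ with $\|p\|_{\mathcal Z}\le\varrho$. By (11), $T\,E(T)\ge0$. Pairing the first equation with $T$ gives

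$$2\|\hat\nabla^2T\|_{L^2}^2+\|\Pi T\|_{L^2}^2\le2\|\Xi(T)\|_{L^2}\|\hat\nabla^2T\|_{L^2}+\|p_1\|_{L^2}\|T\|_{L^2} .$$

The left side is equivalent to $\|T\|_2^2$, and $|\Xi|\le2A+1$. So $\|T\|_2$ is bounded in terms of $k,A,\varrho$. The same is then true of $\sup|T|$ and of $\sup|U|\le A\sup|T|$.

On this bounded range of $u$, the fields $t,\ v-2s,\ \Xi,\ E,\ N$ and the inverse function $u(t,y)$ have $C^{k+3}$ bounds depending only on $k,A,\varrho$. Write the first equation as

$$\big(\Delta(\Delta+2)+\Pi\big)T=p_1+2\operatorname{div}\operatorname{div}(\Xi(T))-E(T).$$

By the composition estimate, a bound for $T$ in $H^j$, with $j\ge2$, gives a bound in $H^{\min(j+2,k)}$. Thus $T$ is bounded in $H^k$. The second equation then bounds $V$, and hence $w$, in $H^k$. Finally $N(T)$ is bounded in $H^k$, so Lemma 6 bounds $D\mathcal G(w)^{-1}$. Let $C_1$ exceed all these bounds.

*Surjectivity.* The set of $p$ in the ball that are attained contains $0$. It is relatively open by the inverse function theorem. To see that it is closed, let $\mathcal G(w_j)\to p$ within the ball. A subsequence of $w_j$ converges weakly in $H^k$ and strongly in $H^{k-1}$. Its limit satisfies $\sup|U|\le C_1<L$ and $\mathcal G(w)=p$. So the whole ball is attained. ∎

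## 6. Proof of Theorem 1

**Parts (a) and (b).** Define $\mathcal F:\mathcal B_L\to\mathcal Z$ by

$$\mathcal F(w)=\Big(\Pi\big[T-2(\mathcal M-\mathcal M_0)\big]-2(1-\Pi_J)\mathcal M,\ \ \Pi(V-T)+(1-\Pi_J)\mathcal H\Big).$$

For $q\in\mathcal Y^2$, the equation $\mathcal F(w)=q$ says exactly that $\Sigma_w$ is GCM with label $q$. By (10), $\|\mathcal F(0)\|\lesssim\delta$, and $\|\mathcal F(0)\|\le C_0$ for some $C_0=C_0(k,A)$.

Put $\mathcal E=\mathcal F-\mathcal F(0)-\mathcal G$, so that $\mathcal E(0)=0$. The operator $\Pi_J-\Pi$ and its derivative in $w$ are $O(\sigma+R^{-1})$. For canonical modes this follows from Lemma 4, (8) and $h=\gamma+c'/R$. By Proposition 5, the Lipschitz constant $\varepsilon$ of $\mathcal E$ on $\mathcal B_L$ therefore satisfies

$$\varepsilon\le C(k,A,L)\,(R^{-1}+\sigma).$$

We choose the constants in the following order. Set $\varrho=Q+C_0+1$, take $C_1$ from Proposition 7, and put $L_0=C_1+1$. Given $L\ge L_0$, choose $R_0,\sigma_0$ so that the preceding results apply, $\varepsilon L\le1$ and $\varepsilon C_1\le\frac12$.

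For $|q|\le Q$, the map

$$w\longmapsto\mathcal G^{-1}\big(q-\mathcal F(0)-\mathcal E(w)\big)$$

is then defined on all of $\mathcal B_L$. It takes values in $\overline{\mathcal B}_{C_1}\subset\mathcal B_L$ and has Lipschitz constant at most $\frac12$. So it has exactly one fixed point $w(q)$. Since $\mathcal G$ is injective, its fixed points are precisely the solutions of $\mathcal F(w)=q$. This proves (a).

The contraction estimate gives

$$\|w(q)\|_k\le2C_1\|q-\mathcal F(0)\|_{\mathcal Z},\qquad\|w(q)-w(q')\|_k\le2C_1|q-q'|,$$

where $|q|$ is taken to be the $\mathcal Z$-norm. With (9), these are the estimates in (b). At $w(q)$, the derivative $D\mathcal F=D\mathcal G+D\mathcal E$ is invertible. Hence $q\mapsto w(q)$ is smooth, and it is an embedding because $\mathcal F$ is a smooth left inverse.

**Part (c).** Here $O(1)$ denotes a bound that depends only on $k,A$, and in particular not on $Q$ or $L$. Such bounds hold once $R^{-1}$ and $\sigma$ are small in terms of $k,A,L$.

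The additional hypothesis gives $t\simeq u$ and $v\simeq u+2s$. On $\{s=0\}$, the trace of the first line of (14), together with (1), gives $r-R=O(1)$. Hence $\theta,\underline\theta=O(1)$ there. Subtracting the second line of (14) from the third now gives $E=O(1)$. We already know that $\Xi=O(1)$.

We have $\mathcal G(w(q))=q+O(1)$, because $\|\mathcal E\|\le1$. Writing $q=(q_1,q_2)$, we deduce

$$\big(\Delta(\Delta+2)+\Pi\big)(T-q_1)=O(1)\ \text{ in }H^{-2},$$

$$\big(\Pi+(1-\Pi)(\Delta+2)\big)(V-T-q_2)=O(1)\ \text{ in }L^2 .$$

So $w(q)=(q_1,\tfrac12q_2)+O(1)$ in $H^2$, and hence uniformly. By (6), $f\simeq dU$ and $\underline f\simeq d(U+2S)$. Consequently

$$\mathcal K(w(q))=\mathcal Aq+e(q),\qquad\mathcal Aq=\Big(-2\int yq_1,\ -2\int y(q_1+q_2),\ q_1(y_0),\ \tfrac12q_2(y_0)\Big),$$

where $e$ is continuous and $O(1)$. The map $\mathcal A:\mathcal Y^2\to\mathbb R^8$ is an isomorphism. For $Q\ge Q_0(k,A)$, the map

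$$q\mapsto\mathcal A^{-1}\big((\Lambda,\underline\Lambda,0)-e(q)\big)$$

sends $\{|q|\le Q\}$ into itself. By Brouwer's theorem it has a fixed point, and the corresponding sphere satisfies (2). ∎

## 7. Proof of Theorem 2

All constants here depend only on $k,A$. Put $x=m/R\in[0,A^2]$.

Consider first Schwarzschild with $r=R+s$. There $\varsigma=1$, $\underline\Omega=-\Upsilon$, $\chi=r\gamma$, $\underline\chi=-\Upsilon r\gamma$ and $\underline\omega=m/r^2$, while $B,\zeta,\eta,\underline\xi$ vanish. By Lemma 3, the linearizations at $w=0$ are

$$\dot c=2S\gamma,\qquad\dot\theta=\Delta U-2S,\qquad\dot z=dS+(1-3x)\,dU,$$

$$\dot{\underline\theta}=2\Delta S+(1-2x)\Delta U+(2-8x)S .$$

Since $\theta_0=0$ and $\underline\theta_0=4m$, formula (7) gives

$$\dot{\mathcal H}=2(\Delta+2-6x)S,\qquad\dot{\mathcal M}=-\tfrac12\Delta(\Delta+2-6x)U-6xS.\tag{17}$$

By (6),

$$\dot{\mathcal K}=\Big(-2\int yU,\ -2\int y\big(2S+(1-2x)U\big),\ w(y_0)\Big).$$

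Now take a general background. By (1) and (3), $\Theta$ is within $O(\epsilon)$ of its Schwarzschild value in $C^{k+3}$, uniformly in $R\ge A^{-1}$. Lemma 3 and (8) then show that, on $\mathcal B_L$, the derivative of $(\mathcal H,\mathcal M)$ is within $O(\epsilon+L)$ of (17). They also show that $(\mathcal H,\mathcal M)=(4m,2m)+O(\epsilon+L)$.

**Part (a).** Let

$$\widetilde{\mathcal F}=\big((1-\Pi_J)\mathcal H,\ (1-\Pi_J)\mathcal M,\ \mathcal K\big),\qquad\mathcal S=\big((1-\Pi)\dot{\mathcal H},\ (1-\Pi)\dot{\mathcal M},\ \dot{\mathcal K}\big).$$

Both take values in $(1-\Pi)H^{k-2}\times(1-\Pi)H^{k-4}\times\mathbb R^8$. On $\mathcal B_L$,

$$\|D\widetilde{\mathcal F}-\mathcal S\|\lesssim\epsilon+L+\sigma .$$

For canonical modes, the derivative of $J$ contributes only $O(\epsilon+L)$. This is because $D\Pi_J$ annihilates constants and $f,\underline f=O(L)$.

The operator $\mathcal S$ is invertible, uniformly in $x$. Indeed, on modes $\ell\ge2$ the eigenvalues of $\Delta+2-6x$ are at most $-4$. So (17) determines these modes, first for $S$ and then for $U$. After that, $\dot{\mathcal K}$ determines the $\ell=1$ modes and finally the means.

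For small $\epsilon_0$ and any $p$, the map $w\mapsto w-\mathcal S^{-1}(\widetilde{\mathcal F}(w)-p)$ has Lipschitz constant at most $\frac12$ on $\mathcal B_L$. It preserves the closed ball of radius $2\|\mathcal S^{-1}\|\,\|p-\widetilde{\mathcal F}(0)\|$ whenever this radius is less than $L$. Take $p=(0,0,(\Lambda,\underline\Lambda,0))$. The contraction principle, (9) and (10) prove (a).

**Part (b).** Now $x\ge A^{-2}$, so $\Delta+2-6x$ is uniformly invertible on all modes $\ell\ge1$. Apply the same argument to the map consisting of the mean-free parts of $\mathcal H$ and $\mathcal M$, together with $w(y_0)$. We obtain a unique $w$ with $w(y_0)=0$ for which $\underline\kappa^\Sigma$ and $\mu^\Sigma$ are constant, with the stated bound. The definition of the Hawking mass and the Gauss–Bonnet theorem force the two constants to have the stated values. ∎

## 8. Matter fields

Theorem 2 does not use the Einstein equations. Theorem 1 uses them only in (13), and it extends to non-vacuum metrics as follows. Suppose that

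$$\Phi=R^2\,\mathbf{Ric}(e_3,e_3),\qquad R^2\,\mathbf{Ric}(e_3,\cdot)|_{T\mathbb S^2},\qquad R^3\operatorname{tr}_g\mathbf{Ric}$$

obey the bounds imposed on (1). Suppose also that $\Phi\ge0$, as the null energy condition requires.

The last two fields add only errors $\simeq0$ in Step 1 of Proposition 5. The first replaces $|N|^2$ by $|N|^2+\Phi$ in the definition of $E$. This preserves $TE(T)\ge0$ and adds $\frac12\int\Phi\psi^2$ to (16). In both injectivity arguments one then also gets $\Phi\psi=0$, so the extra term drops out. The compactness argument in Lemma 6 applies to the pair $(N,\Phi)$, and the rest of the proof is unchanged.
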